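\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newcommand{\M}{\ensuremath{\mathcal{M}}}
\newcommand{\N}{\ensuremath{\mathcal{N}}}
\newtheorem{thrm}{Theorem}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{df}[thrm]{Definition}
\newtheorem{note}[thrm]{Note}

\title{Independent axioms can be found without interpolation or
compactness\footnote{The theorem is due to Reznikoff
(\cite{Reznikoff}, translated in \cite{Translation}). His proof uses
Craig's Interpolation Theorem, compactness and a transfinite
recursion. The proof below needs none of the three, and the ideas it
borrows are credited where they occur. The subject is surveyed by
Wojtylak in \cite{Wojtylak}, whose full text was not available to us
for comparison.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, from the definition of truth and a counting
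argument, of Reznikoff's theorem that first-order theories in
languages of any size have independent axiomatizations.
\end{abstract}

Fix a language $L$ of classical first-order logic, of any
cardinality. All structures are $L$-structures, and ``symbol'' means
non-logical symbol of $L$. We use the Axiom of Choice freely.

\begin{df} Sets of formulas with the same models are called
\emph{equivalent}. A set $T$ is called \emph{independent} if each
$\phi\in T$ is false in some model of $T\setminus\{\phi\}$.
\end{df}

It is enough to consider sentences. If free variables are read
universally, take universal closures. If they are read under an
assignment, replace them by new constants and change the constants
back at the end, renaming bound variables to avoid clashes. Empty
conjunctions are true and empty disjunctions are false.

The countable case is classical, and we include its usual proof.

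\begin{thrm}\label{Countable}(Tarski) A set of sentences that is at
most countable has an equivalent independent set.
\begin{proof} List the set as a finite or infinite sequence
$\phi_0,\phi_1,\ldots$ and put
\[\psi_n=\Big(\bigwedge_{m<n}\phi_m\Big)\rightarrow\phi_n.\]
A structure falsifies $\psi_n$ exactly when $n$ is the least index
for which it falsifies $\phi_n$. Hence the two sequences have the
same models, and no structure falsifies two of the $\psi_n$. So the
$\psi_n$ that are not valid form the required set.
\end{proof}
\end{thrm}

For larger sets we first find the structures that will witness
independence, and then fit the axioms to them. Recall that two
structures are \emph{elementarily equivalent} if they satisfy the
same sentences.

\begin{lem}\label{Witnesses} Let $T$ be a set of sentences and $K$ a
set of structures, no two of them elementarily equivalent. Suppose
that
\begin{itemize}
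  \item no member of $K$ is a model of $T$,
  \item each sentence of $T$ is false in only finitely many members
  of $K$, and
  \item $|T|\le|K|$.
\end{itemize}
Then $T$ has an equivalent independent set.
\begin{proof} Write $F(\phi)$ for the set of members of $K$ in which
$\phi$ is false.

Given $\M\in K$, take $\theta\in T$ false in $\M$. For each of the
finitely many $\N\in F(\theta)\setminus\{\M\}$, take a sentence
$\sigma_{\N}$ true in $\N$ and false in $\M$. The sentence
$\psi_{\M}=\theta\vee\bigvee_{\N}\sigma_{\N}$ follows from $T$, and
$F(\psi_{\M})=\{\M\}$.

Now list $T$ as $\{\phi_{\M}\mid\M\in K\}$, allowing repetitions, and
put
\[\chi_{\M}=\psi_{\M}\wedge
\bigg(\Big(\bigwedge_{\N\in F(\phi_{\M})}\psi_{\N}\Big)
\rightarrow\phi_{\M}\bigg).\]
Each $\chi_{\M}$ follows from $T$. Conversely, a model of all the
$\chi_{\M}$ satisfies all the $\psi_{\M}$, and therefore all the
$\phi_{\M}$. So $\{\chi_{\M}\mid\M\in K\}$ is equivalent to $T$.

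The implication in $\chi_{\M}$ holds in every member of $K$: inside
$F(\phi_{\M})$ its antecedent is false, and outside $F(\phi_{\M})$
its conclusion is true. Thus $F(\chi_{\M})=F(\psi_{\M})=\{\M\}$ for
all $\M\in K$. So $\M$ falsifies $\chi_{\M}$ and satisfies
$\chi_{\N}$ for all $\N\neq\M$, which gives independence.
\end{proof}
\end{lem}

The sentence $\chi_{\M}$ combines two devices of Reznikoff: weakening
an axiom by a finite antecedent, and conjoining it to an axiom that
cannot be dropped. Hjorth and Souldatos use axioms of a similar shape
in \cite[Section 3]{HjorthSouldatos}.

We will obtain $K$ by spoiling models of $T$ at a single symbol. This
is the step that replaces both interpolation and the transfinite
recursion. From here on, $T$ is an arbitrary set of sentences.

\begin{df} A symbol $s$ is \emph{essential} if some model of $T$ can
be turned into a non-model of $T$ by changing the interpretation of
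$s$, while keeping the universe and all other interpretations. Let
$E$ be the set of essential symbols.
\end{df}

This is the familiar notion of an essential variable of a Boolean
function. The next lemma adapts the least letter-set theorem of
propositional logic (see \cite{Makinson}), and one-coordinate changes
also occur in the topology of products and dyadic spaces (see
\cite{Engelking}). These two attributions are from memory, and no
result of either paper is used.

\begin{lem}\label{Small} $T$ is equivalent to a set of sentences $T'$
with $|T'|\le|E|+\aleph_0$.
\begin{proof} We first show:
\begin{itemize}
\item[$(\ast)$] If $\M$ and $\N$ have the same universe and agree on
$E$, then $\M\models T$ if and only if $\N\models T$.
\end{itemize}
By symmetry, suppose that $\M\models T$, and let $\phi\in T$.
Starting from $\M$, reinterpret the finitely many inessential symbols
of $\phi$ as in $\N$, one at a time. By the definition of $E$, each
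step leads from a model of $T$ to a model of $T$. The last structure
therefore satisfies $\phi$, and it agrees with $\N$ on every symbol
of $\phi$. So $\N\models\phi$, and $(\ast)$ follows.

Next, group the inessential symbols by kind (relation, function or
constant) and arity. There are at most countably many groups. Choose
a representative of each, and obtain $T'$ from $T$ by replacing every
inessential symbol by its representative. At most $|E|+\aleph_0$
symbols occur in $T'$, so $|T'|\le|E|+\aleph_0$.

Given any structure $\M$, let $\N$ result from $\M$ by giving each
inessential symbol the interpretation that its representative has in
$\M$. Then
\[\M\models T'\iff\N\models T\iff\M\models T,\]
where the first equivalence holds by construction and the second by
$(\ast)$.
\end{proof}
\end{lem}

The two lemmas now give the theorem.

\begin{thrm}(Reznikoff) In a first-order language of any cardinality,
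each set of formulas has an equivalent independent set.
\begin{proof} Let $T$, $E$ and $T'$ be as above. If $E$ is finite,
Theorem \ref{Countable} applies to $T'$. So let $E$ be infinite,
whence $|T'|\le|E|$.

For each $s\in E$ choose a non-model $\M_s$ of $T$ that differs from
some model of $T$ only at $s$. Every $\phi\in T'$ is true in that
model, so
\[\M_s\nvDash\phi\quad\Longrightarrow\quad s\mbox{ occurs in }\phi.\]
Hence each $\phi\in T'$ is false in $\M_s$ for only finitely many
$s$.

Each $\M_s$ falsifies some $\phi\in T'$, and any $\M_t$ elementarily
equivalent to $\M_s$ falsifies the same $\phi$. So elementary
equivalence of the $\M_s$ divides the infinite set $E$ into finite
classes, and there must be $|E|$ classes. Let $K$ contain one $\M_s$
for each class. Then $|T'|\le|E|=|K|$, and Lemma \ref{Witnesses}
applies to $T'$ and $K$.
\end{proof}
\end{thrm}

\begin{note} The proof never analyzes a quantifier and never changes
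a universe. It forms sentences only by renaming symbols and taking
finite Boolean combinations. It therefore applies unchanged to
second-order logic with full semantics, to the logic with the
quantifier ``there are uncountably many'', and to first-order logic
over finite structures, with elementary equivalence understood in the
logic concerned. None of these is compact.
\end{note}

\end{document}
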